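\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,amsfonts,hyperref}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
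\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $k$ be any number field and let $n\ge2$. We show that the local-global principle for divisibility by $p^n$, in the Mordell--Weil group or in the Weil--Ch\^atelet group, fails for infinitely many elliptic curves over $k$ if and only if $p=2$ or $3$. When $k$ has degree at most $3$ it never fails for $p\ge5$. In the Weil--Ch\^atelet group it does fail for $p=5$ in degree $4$. We also answer Cassels' divisibility question in the negative over every number field.
\end{abstract}

\title{Local-global divisibility in the cohomology of elliptic curves over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $k$. A class in $\HH^r(k,E)$ is \defi{locally divisible by $m$} if its restriction lies in $m\HH^r(k_v,E)$ for every prime $v$. The \defi{local-global principle for divisibility by $m$} asserts that all such classes lie in $m\HH^r(k,E)$. It is enough to study prime powers $m=p^n$. The principle is known to hold if $n=1$ or $r\ge2$ (see \cite{Cr16}). For $r=1$ it is tied to Cassels' question \cite[Problem 1.3]{Ca} of whether the elements of $\Sha^1(k,E)$ are divisible in $\HH^1(k,E)$.

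Over $\Q$ the answer is known. Following examples for $p=2$ in \cite{DZ04,Cr13}, Creutz \cite{Cr16} showed that the principle can fail whenever $p\in\{2,3\}$, $n\ge2$ and $r\in\{0,1\}$. His curves for $p=3$ all have $j=0$. For $p\ge5$ the principle holds \cite{PRV14,LW}.

Less is known over other fields. A counterexample over $\Q$ survives in fields linearly disjoint from the relevant division field \cite[\S3]{AP}, and Paladino \cite{Pa} has examples over $\Q(\zeta_3)$. In degree $d>1$ the principle holds for $p$ beyond a bound exponential in $d$ \cite{PRV12,CS}. On the other hand, Ranieri \cite{Ra} showed that every $p\ge5$ gives counterexamples over some number field, if finitely many primes are ignored. Creutz and Lu \cite{CL} proved that there are only finitely many counterexamples in degree $d$ when $p\ge17$ and $p>2d+1$, and none over quadratic fields when $p=7$. They point out that the exact bound on $p$ is unknown in every degree greater than $1$.

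We prove the following two theorems.

\begin{thmA}
Let $k$ be a number field.
\begin{enumerate}
\item Let $p\in\{2,3\}$. There are elliptic curves $E/\Q$, with infinitely many $j$-invariants, for which the local-global principle for divisibility by $p^n$ fails in $\HH^r(k,E)$ for every $n\ge2$ and both $r\in\{0,1\}$.
\item Up to $k$-isomorphism, there are only finitely many $E/k$ for which the principle fails in some $\HH^r(k,E)$ for some power of some prime $p\ge5$.
\item There are elliptic curves $E/k$, with infinitely many $j$-invariants, such that $\Sha^1(k,E)\not\subset4\HH^1(k,E)$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $n\ge2$ and $r\in\{0,1\}$.
\begin{enumerate}
\item Let $k$ be a number field of degree at most $3$. The local-global principle for divisibility by $p^n$ fails in $\HH^r(k,E)$ for some $E/k$ if and only if $p\in\{2,3\}$.
\item Over quartic fields the principle holds for $p\ge7$. There are elliptic curves $E$ over quartic fields $k$, with infinitely many $j$-invariants, for which it fails in $\HH^1(k,E)$ for $5^n$.
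\end{enumerate}
\end{thmB}

Theorem A(2), and Theorem B(1) for quadratic fields, also hold for $r=0$ when local divisibility is required only at almost all primes, as in \cite{DZ01}. We do not decide whether $p=5$ can occur for $r=0$ over a quartic field. Nor do we prove the analogue of Theorem A(3) for $p=3$.

\subsection*{Notation}
Primes of $k$ include the archimedean ones. We write $\Sha^r(k,M)$ for the subgroup of $\HH^r(k,M)$ of classes vanishing at all primes, and $\Sha^1_\omega(k,M)$ for the classes vanishing at all but finitely many. The connecting homomorphisms for multiplication by $m$ on $E$ are denoted $\delta_m$, and $\ord$ is the $p$-adic valuation. Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological.

\section{The obstruction to divisibility}

By \cite[Theorem 2.1]{Cr16}, the principle for $p^n$ holds in every $\HH^r(k,E)$ if $\Sha^1(k,E[p^n])=0$. For $r=1$ the converse is true, with no finiteness assumption on $\Sha^1(k,E)$. This is a form of the known vanishing of $\Sha^2(k,E)$ (cf.\ \cite[I.6]{Mi}).

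\begin{Proposition}\label{prop:dual}
If $\Sha^1(k,E[p^n])\ne0$, then the local-global principle for divisibility by $p^n$ fails in $\HH^1(k,E)$.
\end{Proposition}

\begin{proof}
By Poitou--Tate duality there is a nonzero $\eta\in\Sha^2(k,E[p^n])$. It suffices to show that $\eta$ dies in $\HH^2(k,E)$. Indeed, then $\eta=\delta_{p^n}(\rho)$ for some $\rho$ which is locally, but not globally, divisible by $p^n$.

The group $\varinjlim\Sha^2(k,E[p^m])$ is dual to $S=\varprojlim\Sha^1(k,E[p^m])\subset\HH^1(k,T_pE)$. Locally trivial classes are inflated from the image of Galois in $\GL(T_pE)$. This image contains a scalar $\lambda\ne1$, so $\lambda-1$ kills $S$. The torsion subgroup of $\HH^1(k,T_pE)$ is $E(k)[p^\infty]$, which injects into $\HH^1(k_v,T_pE)$ for any finite $v$. Hence $S=0$.
\end{proof}

Call $\xi\in\HH^1(k,E[p])$ \defi{exceptional} if $\res_v(\xi)\in\delta_p(E(k_v)[p])$ for all $v$, but $\xi\notin\delta_p(E(k)[p^\infty])$. The following is a case of \cite[Lemma 2.3]{Cr16}.

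\begin{Lemma}\label{lem:exc}
Let $\xi$ be exceptional and $n\ge2$. Then $\xi$ maps to a nonzero element of $\Sha^1(k,E[p^n])$. If $\xi=\delta_p(P)$, then $p^{n-1}P$ is locally divisible by $p^n$ and does not lie in $p^nE(k)$.
\end{Lemma}

So Theorem A(1) reduces to finding exceptional classes that come from rational points. For such classes most of the local conditions are automatic.

\begin{Lemma}\label{lem:auto}
If $v\nmid p\infty$ and $E(k_v)$ has no point of order $p^2$, then $\delta_p(E(k_v))=\delta_p(E(k_v)[p])$.
\end{Lemma}

\begin{proof}
The group $E(k_v)$ is the product of $E(k_v)[p^\infty]$ and a $p$-divisible group.
\end{proof}

\section{Examples for $p=2$}

As in \cite{DZ04,Cr16}, we use curves with rational $2$-torsion. Let
\[
E:y^2=x(x-au^2)(x+a)\,,\qquad c=1+u^2\,,\qquad auc\ne0\,.
\]
Over a field $K$, the map $\delta_2$ sends $(x,y)$ to the triple of square classes $(x,x-au^2,x+a)$. The points of order $2$ go to $(-1,-a,a)$, $(a,c,ac)$ and $(-a,-ac,c)$ \cite[X.1.4]{Si}. Put $\xi=(1,c,c)$. We read off two facts.
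\begin{enumerate}
\item[(i)] $\xi\in\delta_2(E(K)[2])$ if and only if one of $c,a,-a$ is a square in $K$, or both $-1$ and $ac$ are.
\item[(ii)] If $E(K)$ has a point of order $4$, then $a$ or $-a$ is a square in $K$.
\end{enumerate}
Note that $j(E)$ is a nonconstant function of $u$ alone.

\begin{Proposition}\label{prop:two}
Let $a=16-9u^2$ and $P=(25u^2,60u^2c)$. For any number field $k$ there are infinitely many $u\in4\Z$ for which $\delta_2(P)$ is exceptional over $k$.
\end{Proposition}

\begin{proof}
At $P$ the three factors are $25u^2$, $9u^2c$ and $16c$, so $\delta_2(P)=\xi$. If $v\mid2\infty$, then $c$ is a square in $k_v$. At any other prime the local condition follows from (i) and (ii) if $E(k_v)$ has a point of order $4$, and from Lemma~\ref{lem:auto} if not.

By Hilbert's irreducibility theorem there are infinitely many $u\in4\Z$ for which none of $a,-a,c,ac$ is a square in $k$. For these, (i) and (ii) give $\xi\notin\delta_2(E(k)[2^\infty])$.
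\end{proof}

\begin{Proposition}\label{prop:cassels}
For infinitely many $u\in k$ there exists $a\in k$ such that $\Sha^1(k,E)\not\subset4\HH^1(k,E)$.
\end{Proposition}

\begin{proof}
Choose a totally positive $d\equiv1\bmod8$ in $\mathcal O_k$ which generates a prime $\fl$, and set $u=8d$. Imposing a congruence at an auxiliary prime, we get infinitely many such $d$ with $c\notin k^{\times2}$. The element $c$ is a square at all $v\mid2d\infty$. The element $d$ is a square at all $v\mid2c\infty$, because $16d\equiv(1+u)^2\bmod c$.

Fix $\nu\in\mathcal O_k$ with $2\nu$ a nonresidue modulo $\fl$. By Dirichlet's theorem, some degree one prime of $k(\sqrt c)$ not dividing $2cd$ has a generator $\varpi$ with
\[
\varpi\equiv1\bmod2c\,,\qquad\varpi\equiv\nu\sqrt c\bmod\fl\,.
\]
Then $\varpi=x_0+s_0\sqrt c$ with $x_0,s_0\in\mathcal O_k$ and $(x_0,s_0)\equiv(0,\nu)\bmod\fl$. Put $a=cs_0^2-x_0^2$. This generates a prime at which $c$ is a square. It satisfies $-a\equiv1\bmod c$ and $a\equiv\nu^2\bmod\fl$. The product formula for the Hilbert symbols $(a,d)_v$ shows that $d$ is also a square at $(a)$.

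The condition in (i) now holds at all $v\mid2ac\infty$. It holds at the other primes because there the units modulo squares form a group of order $2$. Hence $\xi$ maps into $\Sha^1(k,E[4])$. Its image in $\Sha^1(k,E)$ is the class of
\[
C:\quad X^2+aZ^2=cS^2\,,\qquad R^2+aZ^2=S^2\,.
\]
By \cite[Theorem 3]{Cr13}, $\Sha^1(k,E)\subset4\HH^1(k,E)$ if and only if the image of $\Sha^1(k,E[4])$ lies in the maximal divisible subgroup of $\Sha^1(k,E)$. So it is enough to prove $[C]\notin2\Sha^1(k,E)$. We do this by exhibiting a Brauer--Manin obstruction.

The forms $f_\pm=cs_0S-x_0X\pm aZ$ and $g_\pm=S\pm R$ define tangent planes to the two cones. So the divisor of $f=f_+/g_+$ is $2D$ for some $D$. On $C$ we have
\begin{equation}\label{eq:fg}
f_+f_-=c(x_0S-s_0X)^2\,,\qquad g_+g_-=aZ^2\,.
\end{equation}
Take a point of $C(k_v)$ at which these forms are nonzero. We claim that $(d,f)_v=-1$ exactly when $v=\fl$.

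If $v\mid2ac\infty$, then $d$ is a square. Otherwise choose primitive integral coordinates. The equations of $C$ show that one of $f_\pm$ and one of $g_\pm$ is a unit. By \eqref{eq:fg} all four have even valuation, which settles $v\ne\fl$. At $\fl$ both $a$ and $c$ are squares, so the square classes of $f_\pm$ and $g_\pm$ do not depend on the signs. Choose signs $\pm$ and $\pm'$ giving units. Then
\[
2f_\pm g_{\pm'}\equiv2\nu(S\pm\nu Z)(S\pm'R)\equiv\nu(S\pm\nu Z\pm'R)^2\bmod\fl\,.
\]
So $f$ has the square class of $2\nu$, and the claim follows.

Suppose $[C]=2[C']$ with $C'$ everywhere locally soluble. There is a morphism $C'\to C$ which is a twist of multiplication by $2$, and $D$ pulls back to a principal divisor. Thus $f$ pulls back to a constant $e\in k^\times$ times a square. Evaluating at local points of $C'$ gives $\prod_v(d,e)_v=-1$, contradicting the product formula.
\end{proof}

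This proves Theorem A(3), and Theorem A(1) for $p=2$.

\section{Isogenous curves with the same division field}

For odd $p$ we use classes that split over $k(E[p])$. The underlying cocycle appears in \cite{LW,Ra,CL}. The next lemma gives conditions under which it is locally trivial in $\HH^1(k,E[p^2])$ at every prime.

\begin{Lemma}\label{lem:odd}
Let $p$ be odd and $k\supset\Q(\zeta_p)^+$. Let $T\in E(k)$ have order $p$, and set $E'=E/\langle T\rangle$ and $M=k(E[p])$. Assume that
\begin{enumerate}
\item[(a)] $M=k(E'[p])$ and $p\mid[M:k]$;
\item[(b)] $E(M)$ has no point of order $p^2$; and
\item[(c)] the local degrees of $M/k$ above $p$ are prime to $p$.
\end{enumerate}
Then $\HH^1(M/k,E[p])$ has order $p$. A generator $\xi$ is exceptional if $p\ge5$, or if $\xi\in\delta_p(E(k))$.
\end{Lemma}

\begin{proof}
The group $\Gal(M/k)$ is generated by $\sigma=\sm1101$ and possibly $\diag(1,-1)$. Evaluation at $\sigma$ identifies $\HH^1(\langle\sigma\rangle,E[p])$ with $E[p]/\langle T\rangle$. The second generator inverts $\sigma$ and acts by $-1$ on this quotient, so it fixes every class. This gives the first assertion. If $\xi=\delta_p(Q)$, then $Q\in pE(M)$, so $Q\notin E(k)[p^\infty]$ by (b).

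If the local degree at $v$ is prime to $p$, then $\res_v(\xi)=0$. Otherwise $v\nmid p\infty$, and by (a) each of $E[p]$ and $E'[p]$ has only one $k_v$-rational subgroup of order $p$. A point $Q\in E(k_v)$ with $pQ=T$ would give a second one in $E'[p]$. So $E(k_v)$ has no point of order $p^2$. By Lemma~\ref{lem:auto} it remains to show that $\res_v(\xi)\in\delta_p(E(k_v))$ when $p\ge5$.

In that case $E$ is semistable at $v$, since it has a point of order $p$. If the reduction were multiplicative, then $\langle T\rangle$ would be the toric subgroup. The Tate parameter of $E'$ would then be a $p$th power, and $E'[p]$ would split. So the reduction is good. Hence $\res_v(\xi)$ is unramified, and unramified classes lie in $\delta_p(E(k_v))$.
\end{proof}

We will verify (b) by specialization, using the following observation.
\begin{enumerate}
\item[$(*)$] Let $E$ be a nonisotrivial elliptic curve over the function field $F$ of a curve over $\Qbar$. If $E(F)$ contains $E[p]$ and a point of order $p^2$, then $j(E)$ has degree at least $p^3(p^2-1)/2$.
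\end{enumerate}
Indeed, this number is the index of $\pm(\Gamma(p)\cap\Gamma_1(p^2))$ in $\SL_2(\Z)$.

\section{Examples for $p=3$}

Our curves are parameterized by the genus one curve
\[
B:w^3=z^3-9z-8\,,
\]
with origin $(z,w)=(-1,0)$. The map $(z,w)\mapsto\bigl(\frac{-6w}{z+1},9+\frac{36}{z+1}\bigr)$ identifies $B$ with $y^2=x^3+297$. This curve has trivial rational torsion and contains $(3,18)$, so $B(\Q)$ is infinite. Put
\[
m=1-w^3=9+9z-z^3\,,\qquad b=1-1/m=-w^3/m\,,\qquad E_w:y^2+3xy+by=x^3\,.
\]
The point $T=(0,0)$ has order $3$. The standard models of $E_w$ and $E_w'=E_w/\langle T\rangle$ have discriminants $27b^3(1-b)$ and $27^3b(1-b)^3$, both equal to $1/m$ modulo cubes. Hence both have $3$-division field $\Q(\omega,\mu)$, where $\omega=\zeta_3$ and $\mu^3=m$ (see \cite[5.3]{Se}).

\begin{Lemma}\label{lem:point}
Let $(z,w)\in B(\Q)$ with $m$ not a cube, and let $M=\Q(\omega,\mu)$. Then $\HH^1(M/\Q,E_w[3])\subset\delta_3(E_w(\Q))$.
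\end{Lemma}

\begin{proof}
The substitution
\[
(x:y:1)=\bigl(-\mu Z:\mu Z+\omega X+\omega^2Y:(\mu Z+X+Y)/b\bigr)
\]
identifies $E_w$ with the Hesse cubic $X^3+Y^3+Z^3=3\mu XYZ$. The coordinates $(X:Y:\mu Z)$ are defined over $\Q(\omega)$. The subgroup $\langle T\rangle$ is cut out by $Z=0$. The map $(X:Y:Z)\mapsto(Y:Z:X)$ is translation by a point $T'\in E_w[3]\setminus\langle T\rangle$.

Let $\sigma\in\Gal(M/\Q(\omega))$ send $\mu$ to $\omega\mu$, and put $u_i=z+\omega^i\mu$. Note that $z\ne-1,-2$, since $m\ne\pm1$. For $\gamma\in\{1-\omega,1-\omega^2\}$ we have $\prod_i(u_i+\gamma)=3\gamma(z+1)(z+2)$. Therefore
\[
\theta=-\frac{u_2(u_1+1-\omega)}{u_0(u_1+1-\omega^2)}
\]
satisfies $\theta\cdot\sigma\theta\cdot\sigma^2\theta=\omega$. Put $\kappa=\sigma\theta/\theta$ and
\[
N=(u_1+1-\omega)(u_2+1-\omega^2)=\mu^2-(z+3)\mu+z^2+3z+3\,.
\]
Using $3(u_1+1-\omega^2)(u_2+1-\omega)=(u_0+3)u_1u_2$ we find
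\[
\kappa=\frac{u_0^2(u_0+3)}{3N}=1+\mu+\frac{m+(z+3)\mu^2}{3(z+2)}\,.
\]
For the second equality, multiply by $N$ and substitute $\mu^3=9+9z-z^3$. Both sides become $(z+1)\mu^2+z(z+2)\mu+z^2+3z+3$. The coefficient of $\mu$ in $\kappa$ is thus $1$, which gives
\[
\kappa+\omega^2\sigma\kappa+\omega\sigma^2\kappa=3\mu\,.
\]

Set $(X:Y:Z)=(\theta:1:1/\sigma\theta)$. The three terms on the left are $Y^2/XZ$, $Z^2/XY$ and $X^2/YZ$, so we have a point $R\in E_w(M)$. Moreover $\sigma(X:Y:\mu Z)=(Y:Z:\mu X)$, that is, $\sigma R=R+T'$. Hence $3R\in E_w(\Q(\omega))$, and $\delta_3(3R)$ generates $\HH^1(\langle\sigma\rangle,E_w[3])$. Taking the trace to $\Q$ gives the result.
\end{proof}

\begin{Proposition}
For any number field $k$ there are infinitely many $(z,w)\in B(\Q)$ such that $\delta_3(P)$ is exceptional over $k$ for some $P\in E_w(\Q)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:point} we need only check (a), (b) and (c) of Lemma~\ref{lem:odd}. A subgroup of finite index in $B(\Q)$ consists of points with $\ord(w)>0$. For these, $m$ is a cube in $\Q_3$, so (c) holds.

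We show that (a) and (b) hold for all but finitely many points of $B(k)$. For this we may enlarge $k$. Over $\Qbar(w)$ both conditions hold, (b) because of $(*)$. Indeed, $j(E_w)=27(9-8b)^3/(b^3(1-b))$ has degree $36<108$ in $\Qbar(w,\mu)$.

Let $\mathcal Y\to\mathbb P^1$ be the Galois cover with function field $\Qbar(w)(E_w[9])$. It is unramified away from $w=0,\infty$ and $w^3=1$. The map $w:B\to\mathbb P^1$ is branched only where $w^3=-8\pm6\sqrt3$. As the branch loci are disjoint, $\mathcal Y\times_{\mathbb P^1}B\to B$ is a connected cover with the same Galois group. Each of its nontrivial subcovers is ramified, and so has genus at least $2$.

Enlarge $k$ so that $k(w)(E_w[9])$ is regular over $k$. By Faltings' theorem, only finitely many points of $B(k)$ lift to a $k$-point of a nontrivial subcover. At all the remaining points with smooth fibre, the image of Galois on $E_w[9]$ is the generic one. So (a) and (b) persist.
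\end{proof}

Since $j(E_w)$ is nonconstant, this completes the proof of Theorem A(1).

\section{Examples for $p=5$}

Let $k_0=\Q(\sqrt5)$, and let $\epsilon,\bar\epsilon=\bigl(\frac{1\pm\sqrt5}2\bigr)^5$ be the roots of $t^2-11t-1$. The universal curve with a point $T=(0,0)$ of order $5$ is
\[
E_t:y^2+(1-t)xy-ty=x^3-tx^2\,,
\]
of discriminant $t^5(t^2-11t-1)$. Put $E_t'=E_t/\langle T\rangle$ and $t'=(t-\epsilon)/(t-\bar\epsilon)$. For any field $K\supset k_0(t)$ one has (cf.\ \cite{Fi})
\begin{equation}\label{eq:five}
K(E_t[5])=K(\zeta_5,\sqrt[5]{t'})\,,\qquad K(E'_t[5])=K(\zeta_5,\sqrt[5]{t})\,.
\end{equation}
To see this, note that generically both fields are Kummer extensions of $\Q(\zeta_5,t)$, unramified away from the four cusps. By Tate uniformization the first is ramified at $\epsilon,\bar\epsilon$ and split at $0,\infty$. The second is ramified at $0,\infty$ and split at $\epsilon,\bar\epsilon$. These properties determine them.

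\begin{Proposition}\label{prop:five}
Let $t$ be a root of $t(t-\bar\epsilon)=u^5(t-\epsilon)$ and let $k=k_0(t)$. For infinitely many $u\in5\Z$, the field $k$ is quartic and $\Sha^1(k,E_t[5^n])\ne0$ for all $n\ge2$.
\end{Proposition}

\begin{proof}
We apply Lemmas~\ref{lem:odd} and~\ref{lem:exc}. Since $t=u^5t'$, the two fields in \eqref{eq:five} agree. By Hensel's lemma the quadratic equation has a root $t_1\equiv\bar\epsilon\bmod5^5$ in $\Q_5(\sqrt5)$. This root is a fifth power, and so is the other root $u^5\epsilon/t_1$. This gives (c).

Now regard $u$ as a variable. The quadratic is irreducible over $\Qbar(u)$, and $\Qbar(u,\sqrt[5]t)$ has degree $25$ over $\Qbar(t)$. So $j(E_t)$ has degree $12\cdot25<1500$ in this field. By $(*)$, conditions (a) and (b) hold over $k_0(u,t)$. Apply Hilbert's irreducibility theorem to the normal closure of $k_0(u,t)(E_t[25])$ over $k_0(u)$. It gives infinitely many $u\in5\Z$ for which $[k:k_0]=2$ and (a) and (b) still hold.
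\end{proof}

As $t$ determines $u^5$, these curves have infinitely many $j$-invariants. By Proposition~\ref{prop:dual} they provide the examples in Theorem B(2).

\section{Locally trivial classes for $p\ge5$}

From now on $p\ge5$. Let $W=E[p^\infty]\simeq\Q_p^2/\Z_p^2$, and let $G\subset\GL_2(\Z_p)$ be the image of Galois. Following \cite{DZ01}, let $\HH^1_*(G,W)$ be the group of classes of cocycles $Z$ with $Z(g)\in(g-1)W$ for all $g\in G$.

\begin{Lemma}\label{lem:star}
The group $\Sha^1_\omega(k,E[p^n])$ injects into $\HH^1_*(G,W)$. The image of $\Sha^1(k,E[p^n])$ consists of classes vanishing on every decomposition group.
\end{Lemma}

\begin{proof}
By Chebotarev's theorem, classes in $\Sha^1_\omega$ are inflated from $G$ and vanish on its procyclic subgroups. The kernel of $\HH^1(k,E[p^n])\to\HH^1(k,W)$ is $\delta_{p^n}(E(k)[p^\infty])$. It meets $\Sha^1_\omega$ trivially by a theorem of Gillibert and Ranieri \cite[Theorem 2]{GR}: for odd $p$, a torsion point divisible by $p^n$ at almost all primes is divisible by $p^n$. The second assertion follows from the injectivity of inflation.
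\end{proof}

The next lemma extends the triangular decomposition used in \cite{PRV12}. Call a matrix \defi{odd} if it has determinant $1$ and equal diagonal entries.

\begin{Lemma}\label{lem:eigen}
Let $H\subset\GL_2(\Z_p)$ be a pro-$p$ group normalized by a nonscalar matrix $\rho=\diag(\lambda_1,\lambda_2)$ of order dividing $p-1$.
\begin{enumerate}
\item Let $f:H\to\F_p$ be a nonzero homomorphism with $f(\rho g\rho^{-1})=\lambda f(g)$, where $\lambda\in\mu_{p-1}(\Z_p)$. Then $f(g)\ne0$ for some $g$ with $\rho(\log g)\rho^{-1}=\lambda\log g$.
\item $H$ is generated by diagonal and unitriangular matrices if $\lambda_1\ne-\lambda_2$, and by diagonal and odd matrices if $\lambda_1=-\lambda_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every $g\in H$ satisfies $(g-1)^2\equiv0\bmod p$. As $p\ge5$, this gives $g=\exp\log g$. Take a minimal $\rho$-stable subgroup on which $f$ is nonzero. Its Frattini quotient is a sum of eigenlines for $\rho$, hence a single line by minimality. So the subgroup is procyclic, and a generator satisfies $\rho g\rho^{-1}=g^\lambda$. This proves (1).

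By (1), the elements whose logarithms are eigenvectors for conjugation by $\rho$ span the Frattini quotient of $H$. They have the shapes listed in (2).
\end{proof}

We now use isogenies to replace a cocycle by a homomorphism. The resulting possibilities for $\Delta$ agree with the classification in \cite{Ra}.

\begin{Lemma}\label{lem:reduce}
Let $0\ne\xi\in\HH^1_*(G,W)$. Then $G=H\rtimes\Delta$, with $H$ pro-$p$ and $\Delta$ of order prime to $p$.
\begin{enumerate}
\item If $E[p]$ is irreducible, then $\Delta\simeq\Z/3$ or $S_3$, and $\Delta\cap\SL_2$ has order $3$. A multiple of $\xi|_H$ is represented by a $\Delta$-equivariant surjective homomorphism $\psi:H\to E[p]$.
\item If $E[p]$ is reducible, then after replacing $(E,\xi)$ by its image under a $k$-isogeny there is a basis $e_1,e_2$ of $T_pE$ with the following properties. The group $\Delta$ is generated by $\rho=\diag(1,\lambda)$ or $\diag(\lambda,1)$. The subgroup $C=\langle e_1/p\rangle\subset W$ is $G$-stable. The class $\xi|_H$ is nonzero, and is represented by a $\Delta$-equivariant homomorphism $\psi:H\to C$.
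\end{enumerate}
\end{Lemma}

In case (2), call $g\in H$ \defi{transverse} if the image of $g-1$ lies in $\Q_p(xe_1+e_2)$ for some $x\in\Z_p$. For such $g$ we have $C\cap(g-1)W=0$. Hence
\begin{equation}\label{eq:trans}
\psi(g)=0\quad\text{for every transverse }g\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
If the image of $G$ modulo $p$ contained a nontrivial scalar, then $G$ would contain its Teichm\"uller lift and $\HH^1(G,W)$ would vanish. So this image does not contain $\SL_2(\F_p)$. By \cite[Proposition 15]{Se} it has order prime to $p$ or lies in a Borel subgroup. The Schur--Zassenhaus theorem gives $G=H\rtimes\Delta$, and restriction to $H$ is injective on cohomology.

(1) Here $H$ acts trivially on $E[p]$. A multiple of $\xi$ of order $p$ comes from $\HH^1(G,E[p])=\operatorname{Hom}_\Delta(H,E[p])$, which gives $\psi$. The congruence filtration on $H$ then shows that the $\Delta$-module $E[p]$ embeds in $\mathfrak{sl}_2(\F_p)$. By irreducibility the trace form is nondegenerate on this plane, so $\Delta$ lies in an orthogonal group. The eigenvalues $\zeta^{\pm1}$ of an element of $\Delta\cap\SL_2$ lie in $\{1,\zeta^{\pm2}\}$, so $\zeta^3=1$. Thus $\Delta\cap\SL_2$ has order dividing $3$, and the other elements of $\Delta$ are reflections. Irreducibility gives the claim.

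(2) Here $\Delta$ is abelian of exponent dividing $p-1$, so every simple $\F_p[G]$-module has order $p$. Multiplication by a power of $p$ killing $\xi$ therefore factors into $k$-isogenies of degree $p$. Pass to the last curve in this chain on which $\xi$ is nonzero, and let $C$ be the kernel of the next isogeny. Then $\xi$ comes from $\HH^1(G,C)=\operatorname{Hom}_\Delta(H,C)$.

Choose an eigenbasis for $\Delta$ with $C=\langle e_1/p\rangle$. As $\Delta$ contains no nontrivial scalar, it is cyclic, say generated by $\diag(\lambda_1,\lambda_2)$. Suppose neither entry is $1$. Then Lemma~\ref{lem:eigen}(1), with $\lambda=\lambda_1$, gives a lower unitriangular $g$ with $\psi(g)\ne0$. This contradicts \eqref{eq:trans}.
\end{proof}

In case (2) we write elements of $H$ as $\sm abcd$, so that $a\equiv d\equiv1$ and $c\equiv0$ modulo $p$. Let $u_i^+=\sm1{p^i}01$ and $u_j^-=\sm10{p^j}1$, with the convention $p^\infty=0$. For $i\ge0$ and $j\ge1$ these two matrices generate
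\[
N_{i,j}=\left\{\sm abcd\in\SL_2(\Z_p):p^i\mid b,\ p^j\mid c,\ a\equiv d\equiv1\bmod p^{i+j}\right\}\,.
\]

\begin{Lemma}\label{lem:vanish}
In the situation of Lemma~\ref{lem:reduce}(2), none of the following can hold.
\begin{enumerate}
\item $H$ is generated by $u_i^+$, $u_j^-$, $\diag(1+p^\alpha,1)$ and $\diag(1,1+p^\beta)$, where the exponents may be infinite.
\item $H$ is generated by $u_i^+$ and $u_j^-$ with $i+j=2$, by matrices $\diag(1,*)$, and by one matrix $x=\diag(x_1,x_2)$ with $\ord(x_1-1)=\ord(x_2-1)=1$.
\item The homomorphisms $b$ and $c/p$ from $H$ to $\F_p$ are linearly independent.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case we show that $\psi$ is a coboundary in $W$. Note that $u_j^-$ and $\diag(1,*)$ are transverse.

(1) If $j\le\alpha<\infty$, then $\diag(1+p^\alpha,1)u_j^-$ is transverse, so $\psi$ kills $\diag(1+p^\alpha,1)$. If $\alpha<j$, then the coboundary of $e_1/p^{\alpha+1}$ takes values in $C$, and is nonzero on this generator only. Similarly, if $\beta\le i<\infty$, then $\diag(1,1+p^\beta)u_i^+$ is transverse. If $i<\beta$, then the coboundary of $e_2/p^{i+1}$ takes values in $C$, and is nonzero on $u_i^+$ only. So after subtracting coboundaries $\psi$ kills all four generators.

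(2) If $(i,j)=(0,2)$, subtract multiples of the coboundaries of $e_1/p^2$ and $e_2/p$ to kill $\psi(x)$ and $\psi(u_0^+)$. Suppose $i=j=1$. For $g=x(u_1^+)^s(u_1^-)^t$ we have
\[
\det(g-1)=(x_1-1)(x_2-1)-p^2stx_1\,.
\]
For every unit $s$ we can choose $t$ to make this zero. Then $g$ is transverse, since both entries in the second column of $g-1$ have valuation $1$. So $\psi(x)+s\psi(u_1^+)=0$ for every unit $s$, and $\psi=0$.

(3) Let $I$ be the group of all matrices that are upper unitriangular modulo $p$. It is the product of its scalars and $N_{0,1}$, and $(b,c/p)$ identifies the abelianization of $N_{0,1}$ with $\F_p^2$. So $H$ surjects onto $I$ modulo scalars. Therefore $[H,H]=[I,I]$, which is the common kernel of $b$, $c/p$ and $\det$ on $I$.

It follows that any $g\in H$ with $b\equiv0\bmod p$ is congruent modulo $[H,H]$ to the transverse element $\sm10c{\det g}$. So $\psi$ is a multiple of $b$, which is the coboundary of $e_2/p$.
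\end{proof}

\section{Fields of small degree}

\begin{Theorem}\label{thm:small}
Let $p\ge5$ and $n\ge1$, and let $E$ be an elliptic curve over a number field $k$ with $[k:\Q]<p-1$.
\begin{enumerate}
\item If $k=\Q(\zeta_p)^+$ and $p$ is regular, then $\Sha^1(k,E[p^n])=0$.
\item If $p=5$ or $k\ne\Q(\zeta_p)^+$, then $\Sha^1_\omega(k,E[p^n])=0$.
\end{enumerate}
\end{Theorem}

Since $5$ and $7$ are regular, this gives the remaining assertions of Theorem B. We first prove a local lemma.

\begin{Lemma}\label{lem:ss}
Let $K/\Q_p$ be finite with ramification index $e<p-1$, and let $E/K$ have potentially supersingular reduction.
\begin{enumerate}
\item $E$ has no cyclic $K$-isogeny of degree $p^3$.
\item If $K=\Q_p(\zeta_p)^+$, then $E[p]\not\simeq\Z/p\times\mu_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The curves isogenous to $E$ have good reduction over a field of ramification index $e'=se$, with $s\in\{1,2,3,4,6\}$. So $p\nmid e'$ and $e'<p^2-1$. Let $h(E)\in(0,1]\cap\frac1{e'}\Z$ be the valuation of the Hasse invariant, truncated at $1$. Put $h^*=\min(h(E),\frac p{p+1})$. We use the following facts about a subgroup $C$ of order $p$, due to Katz and Lubin (\cite[\S3.10]{Ka}, \cite[Theorem 3.3]{Bu}).
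\begin{itemize}
\item At most one such $C$ is canonical.
\item If $C$ is not canonical, then $h(E/C)=h^*/p$ and $E[p]/C$ is canonical. The nonzero points of $C$ then have formal parameter of valuation $h^*/(p^2-p)$.
\item If both $C$ and $E[p]/C$ are canonical, then $h(E)+h(E/C)=1$.
\end{itemize}

(1) Factor the isogeny as $E_0\to E_1\to E_2\to E_3$. If the middle isogeny or its dual has noncanonical kernel, then $h(E_3)$ or $h(E_0)$ is at most $1/(p^2+p)$. If both have canonical kernel, then $h(E_0)+h(E_3)=1/p$. Neither is possible for positive elements of $\frac1{e'}\Z$.

(2) One of the two factors would be noncanonical. After a quadratic twist it is generated by a $K$-rational point. The parameter of this point has valuation at most $1/(p^2-1)<1/e'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose the group in question is nonzero, and apply Lemmas~\ref{lem:star} and~\ref{lem:reduce}. Fix $v\mid p$, with decomposition and inertia groups $G_v\supset I_v$ in $G$, and put $H_v=G_v\cap H$. The index of $\det I_v$ in $\Z_p^\times$ is less than $p-1$. So $\det I_v$ contains $1+p\Z_p$ and a nontrivial root of unity. In particular $\det H=1+p\Z_p$ and $\det\Delta\ne1$.

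\smallskip\noindent\emph{Step 1: $E[p]$ is reducible.}
Otherwise $\Delta\simeq S_3$. Fixed points lift along surjections under a coprime action. So the centralizer of $\Delta$ in $H$, which consists of scalars, surjects onto $\det H$. Thus $H$ contains all scalars in $1+p\Z_p$, and $\psi$ kills them by equivariance.

For the same reason, some $g\in H$ commuting with a given reflection in $\Delta$ has $\psi(g)\ne0$. In an eigenbasis of the reflection, $g=\diag(x_1,x_2)$. Then $\psi(g)$ lies in $(x_1^{-1}g-1)W\cap(x_2^{-1}g-1)W=0$, a contradiction.

So we are in case (2) of Lemma~\ref{lem:reduce}. Let $D$ be the diagonal subgroup of $H$. Let $i$ and $j$ be the least valuations of $b$ and $c$ on $H$. Call $v$ \defi{ordinary} if $E$ is potentially ordinary or potentially multiplicative at $v$.

\smallskip\noindent\emph{Step 2: the ordinary case.}
Suppose $v$ is ordinary. Then $G_v$ stabilizes a line in $T_pE\otimes\Q_p$, and $I_v$ acts on the quotient through a group of order prime to $p$. Choose an element of $I_v$ whose determinant generates $\det I_v$. Write it as the commuting product of its prime-to-$p$ part $\gamma'\ne1$ and its pro-$p$ part $\gamma$.

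After conjugating $G_v$ we may assume $\gamma'\in\Delta$. As $\gamma'$ is diagonal and nonscalar, $G_v$ is upper or lower triangular and $\gamma\in D$. One entry of $\gamma$ is $1$, and the other generates $1+p\Z_p$. Consequently, for some $\alpha,\beta\le\infty$,
\begin{equation}\label{eq:product}
D=(1+p^\alpha\Z_p)\times(1+p^\beta\Z_p)\,.
\end{equation}

\smallskip\noindent\emph{Step 3: $\Delta$ has order $2$.}
Otherwise $H$ is generated by $D$, $u_i^+$ and $u_j^-$, by Lemma~\ref{lem:eigen}. By Lemma~\ref{lem:vanish}(1), $D$ is not of the form \eqref{eq:product}, so $v$ is not ordinary. The lattices $\langle e_1,p^se_2\rangle$ with $-i\le s\le j$ are $G$-stable. Hence $i+j\le2$ by Lemma~\ref{lem:ss}(1), and $i+j=2$ by Lemma~\ref{lem:vanish}(3).

Since $H\supset N_{i,j}$ and $\det D=1+p\Z_p$, we have $D\supset(1+p^2\Z_p)^2$. As $D$ is not a product, it is generated by $\diag(1,1+p^2)$ and a matrix $x$ as in Lemma~\ref{lem:vanish}(2). That lemma gives a contradiction.

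It follows that $k=\Q(\zeta_p)^+$, so by hypothesis $p$ is regular. The group $H$ is the image of Galois over $\Q(\zeta_p)$. Over that field $E$ has a point of order $p$, so it is semistable away from $p$. As $\Q(\zeta_p)$ has one prime above $p$ and no unramified cyclic extension of degree $p$, we obtain the following.
\begin{enumerate}
\item[(R)] A homomorphism $H\to\F_p$ which kills $H_v$ and all unipotent elements is zero.
\end{enumerate}
Since $k$ is real, $T_pE\otimes\Q_p$ is irreducible, so $i$ and $j$ are finite. Let $\bar b=b/p^i$ and $\bar c=c/p^j$, viewed as nonzero homomorphisms $H\to\F_p$.

\smallskip\noindent\emph{Step 4: $v$ is not ordinary.}
Suppose it is. The odd elements of $H$ lie in $N_{i,j}$, whose Frattini quotient is $\F_p^2$ via $(\bar b,\bar c)$. If $\bar b$ and $\bar c$ are independent on $H$, then by Lemma~\ref{lem:eigen} the odd elements generate $N_{i,j}$. With \eqref{eq:product} this contradicts Lemma~\ref{lem:vanish}(1). So $\bar b$ and $\bar c$ are proportional.

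Choose an odd $y=\sm{a_0}{b_0}{c_0}{a_0}\in H$ with $\bar b(y)\ne0$. Then $\ord(a_0-1)=i+j$. The Frattini subgroup $\Phi$ of $H$ contains $y^p$ and $y^{-1}\gamma y\gamma^{-1}$. On these, $(b/p^{i+1},c/p^{j+1})$ takes values that are nonzero multiples of $(\bar b(y),\bar c(y))$ and $(\bar b(y),-\bar c(y))$. The previous argument, applied to $\Phi$, gives $\Phi\supset N_{i+1,j+1}$. Now $\ker\bar b$ is generated by $D$ and by odd elements, which lie in $N_{i+1,j+1}$. Therefore $H$ is generated by $D$ and $y$.

As $H_v$ is triangular, $\bar b$ kills it. By (R) there is a unipotent element on which $\bar b$ is nonzero. Its entries satisfy $(a-1)^2=(d-1)^2=-bc$, which has valuation $i+j$. Modulo $p^{i+j}$ the entries $a$ and $d$ are homomorphisms on $H$, and are trivial on $y$. It follows that $\alpha,\beta\le(i+j)/2$.

For $x=\diag(x_1,x_2)$, the matrix $xy-1$ is singular exactly when
\[
(x_1-a_0)(x_2-a_0)=b_0c_0\,.
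\]
Since $\alpha+\beta\le i+j$, this has a solution $x\in D$ with $x_1=1+p^\alpha$, and a solution $x'\in D$ with $x_2'=1+p^\beta$. The first column of $xy-1$ has valuations $(\alpha,j)$. The second column of $x'y-1$ has valuations $(i,\beta)$.

If $\rho$ acts trivially on $C$, then $\psi$ kills $y$ by equivariance, and kills $\diag(1,1+p^\beta)$ by \eqref{eq:trans}. So it is determined by $\psi(x)$. When $j\le\alpha$, the element $xy$ is transverse and $\psi=0$. When $\alpha<j$, $\psi$ is a multiple of the coboundary of $e_1/p^{\alpha+1}$.

If $\rho$ acts on $C$ by $-1$, then $\psi$ kills $D$, so it is determined by $\psi(y)$. When $\beta\le i$, the element $x'y$ is transverse and $\psi=0$. When $i<\beta$, $\psi$ is a multiple of the coboundary of $e_2/p^{i+1}$. Each case contradicts $\xi|_H\ne0$.

\smallskip\noindent\emph{Step 5: the supersingular case.}
Apply Lemma~\ref{lem:ss}(2) to $E$ and $E/C$. It shows that $(i,j)=(0,1)$, and that $\bar b$ and $\bar c$ are nonzero on $H_v$. They are proportional by Lemma~\ref{lem:vanish}(3).

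First suppose $p=5$. One of $C$ and $E[5]/C$ is constant, so $\{E,E/C\}=\{E_t,E_t'\}$ for some $t\in k$. By \eqref{eq:five}, $t/\bar\epsilon$ and $t'$ generate the same nontrivial subgroup of $k_v^\times/k_v^{\times5}$. Let $U^s$ be the group of units congruent to $1$ modulo $\sqrt5^{\,s}$, so that $U^1\cap k_v^{\times5}=U^3$. We have
\[
(t-\bar\epsilon)(t'-1)=-5\sqrt5\,,
\]
and neither $t/\bar\epsilon$ nor $t'$ lies in $U^3$. So one of them lies in $U^1\setminus U^2$ and the other in $U^2$. They then generate different subgroups, a contradiction. This proves (2).

It remains to prove (1), where we may also use that $\xi$ vanishes on $H_v$. We claim that $\psi$ kills every unipotent $u=1+N\in H$. We may assume $u$ is not transverse, so the kernel and image of $N$ are spanned by some $f\in e_1+p\Z_pe_2$. The relation $bc=-(a-1)^2$ gives $\bar b(u)\bar c(u)=0$, so both factors vanish.

Choose an odd $y=a_0+\pi\in H$ with $\bar b(y)\ne0$, where $\pi=\sm0{b_0}{c_0}0$. Then $\pi^2$ is a scalar of valuation $1$, and $\tau=\tr(N\pi)$ is divisible by $p^2$. Also $N\pi f=\tau f$, and $\tau\ne0$ because $\pi$ has no eigenvector over $\Q_p$. Put
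\[
s=-\tau/(2\pi^2)\in p\Z_p\,,\qquad y'=(1+s\pi)(1-s\pi)^{-1}\,.
\]
We have $\log y\in\Z_p^\times\pi$ and $\log y'\in p\Z_p\pi$. So $y'\in\langle y^p\rangle$, and $\psi(uy')=\psi(u)$. The matrix $uy'$ has determinant $1$ and trace
\[
\frac{2+2s^2\pi^2+2s\tau}{1-s^2\pi^2}=2\,,
\]
so $uy'-1$ has rank at most $1$. Moreover $(uy'-1)(1-s\pi)f=s(2\pi f+\tau f)$. The second coordinate of $2\pi f+\tau f$ has valuation $1$, and the first has valuation at least $1$. So $uy'$ is transverse, which proves the claim.

Finally, on $H_v$ the homomorphism $\psi$ is the coboundary of some $Q\in W$. Choose $g\in H_v$ with $\bar b(g)\ne0$. Then $\ord\det(g-1)=1$, so the subgroup of $W/C$ fixed by $g$ is $E[p]/C$. Hence $Q\in E[p]$. Its coboundary on $H$ is a multiple of $\bar b$, which also kills all unipotent elements. By (R), $\psi$ equals this coboundary on all of $H$, a contradiction.
\end{proof}

\section{Finiteness for $p\ge5$}

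By Theorem~\ref{thm:small}, only primes $p\le2[k:\Q]+1$ can contribute to Theorem A(2). That statement therefore follows from Lemma~\ref{lem:star} and the next result.

\begin{Proposition}
Let $k$ be a number field and $p\ge5$. Then $\HH^1_*(G,W)=0$ for all but finitely many elliptic curves $E/k$.
\end{Proposition}

\begin{proof}
We may assume $\zeta_p\in k$. Indeed, restriction to $k(\zeta_p)$ is injective, and a curve has only finitely many twists split by this field. Let $k_1$ be the extension of degree $p$ of $k$ in $k(\mu_{p^\infty})$. Call $E$ \defi{special} if the image of Galois on $E[p^2]$ over $k_1$ defines a modular curve of genus at least $2$. By the Riemann--Hurwitz formula, the genus condition holds if this curve covers another with ramification index $p$ at every point above four given points.

\smallskip\noindent\emph{Step 1.}
Suppose $G=H\rtimes\Delta$, where $H$ acts trivially on $E[p]$, and $\Delta$ is trivial or acts irreducibly and has order $3$. We claim that if $E$ is not special, then
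\begin{equation}\label{eq:full}
H=\{g\equiv1\bmod p:\det g\in\det H\}\,.
\end{equation}
Let $1+pL$ be the image of $H\cap\SL_2$ modulo $p^2$. If $L=\mathfrak{sl}_2(\F_p)$, then \eqref{eq:full} follows by a Frattini argument. Otherwise $L$ contains at most two of the $p+1$ nilpotent lines, since any three of them span. It contains none if $\Delta\ne1$, since $\Delta$ permutes them freely.

The $p$th powers in $H$ are trivial modulo $p^2$, so the image of Galois over $k_1$ is $\Delta(1+pL)$. Its modular curve covers $X(p)/\Delta$. The ramification index is $p$ at every point above at least $(p-1)^2/2$ cusps if $\Delta=1$, and above all $(p^2-1)/6$ cusps if not. Both numbers are at least $4$, so $E$ is special.

\smallskip\noindent\emph{Step 2.}
Suppose $\HH^1_*(G,W)\ne0$. We show that $E$ is $k$-isogenous to a special curve. Assume it is not.

If $E[p]$ is reducible, apply Lemma~\ref{lem:reduce}(2). Here $\Delta=1$, because $\zeta_p\in k$. By Lemma~\ref{lem:vanish}(3), the homomorphisms $b$ and $c/p$ are dependent. Suppose both are nonzero. The relation between them defines a cyclic cover of $X_1(p)$ of degree $p$. On a generator of the unipotent stabilizer of any cusp, exactly one of $b$ and $c/p$ is nonzero. So the cover is totally ramified at all $p-1\ge4$ cusps, and $E$ is special.

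Hence one of the two homomorphisms vanishes, and $H$ acts trivially on $E[p]$ or on $(E/C)[p]$. Then \eqref{eq:full} holds for that curve. This makes $H$ a group as in Lemma~\ref{lem:vanish}(2), with $x=\diag(1+p,(1+p)^{-1})$, a contradiction.

If $E[p]$ is irreducible, then $\Delta$ has order $3$ and \eqref{eq:full} holds for $E$. Apply Lemma~\ref{lem:reduce}(2) over $k(E[p])$. The group $H$ stabilizes no cyclic subgroup of $E$ of order $p^2$. So the isogeny with kernel $C$ has $E$ as its source or its target, and Lemma~\ref{lem:vanish}(2) again gives a contradiction.

\smallskip\noindent\emph{Step 3.}
By Faltings' theorem the special curves have finitely many $j$-invariants. Fix $E_0/k$ with one of these, and let $F=k(E_0[p],\mu_{12})$. Only finitely many twists of $E_0$ are split by $F$. For any other twist, the image of Galois over $F$ is the product of a pro-$p$ group and a nontrivial group $A$ of automorphisms of the curve. Then $A$ is normal in $G$, has order prime to $p$, and fixes no nonzero vector in the Tate module. So $\HH^1(G,W)=0$ for that twist and for every curve $k$-isogenous to it.

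Thus the curves with $\HH^1_*(G,W)\ne0$ lie in finitely many $k$-isogeny classes. Each class is finite by Shafarevich's theorem \cite[IX.6]{Si}.
\end{proof}

\begin{thebibliography}{PRV14}

\bibitem[AP]{AP} J. Alessandr\`i and L. Paladino, \emph{On the Hasse principle for divisibility in elliptic curves}, arXiv:2511.02078.

\bibitem[Bu]{Bu} K. Buzzard, \emph{Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. III}, Proc. London Math. Soc. \textbf{12} (1962).

\bibitem[\c CS]{CS} M. \c Ciperiani and J. Stix, \emph{Weil--Ch\^atelet divisible elements in Tate--Shafarevich groups II: On a question of Cassels}, J. Reine Angew. Math. \textbf{700} (2015).

\bibitem[Cr13]{Cr13} B. Creutz, \emph{Locally trivial torsors that are not Weil--Ch\^atelet divisible}, Bull. London Math. Soc. \textbf{45} (2013).

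\bibitem[Cr16]{Cr16} B. Creutz, \emph{On the local-global principle for divisibility in the cohomology of elliptic curves}, Math. Res. Lett. \textbf{23} (2016); arXiv:1305.5881.

\bibitem[CL]{CL} B. Creutz and S. Lu, \emph{The local-global principle for divisibility in CM elliptic curves}, J. Number Theory \textbf{250} (2023); arXiv:2201.11839.

\bibitem[DZ01]{DZ01} R. Dvornicich and U. Zannier, \emph{Local-global divisibility of rational points in some commutative algebraic groups}, Bull. Soc. Math. France \textbf{129} (2001).

\bibitem[DZ04]{DZ04} R. Dvornicich and U. Zannier, \emph{An analogue for elliptic curves of the Grunwald--Wang example}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004).

\bibitem[Fi]{Fi} T. Fisher, \emph{Some examples of 5 and 7 descent for elliptic curves over $\Q$}, J. Eur. Math. Soc. \textbf{3} (2001).

\bibitem[GR]{GR} F. Gillibert and G. Ranieri, \emph{On the local-global divisibility of torsion points on elliptic curves and $\GL_2$-type varieties}, J. Number Theory \textbf{174} (2017); arXiv:1609.00410.

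\bibitem[Ka]{Ka} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem[LW]{LW} T. Lawson and C. Wuthrich, \emph{Vanishing of some Galois cohomology groups for elliptic curves}, arXiv:1505.02940.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem[Pa]{Pa} L. Paladino, \emph{Elliptic curves with $\Q(\mathcal E[3])=\Q(\zeta_3)$ and counterexamples to local-global divisibility by 9}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010).

\bibitem[PRV12]{PRV12} L. Paladino, G. Ranieri and E. Viada, \emph{On local-global divisibility by $p^n$ in elliptic curves}, Bull. London Math. Soc. \textbf{44} (2012).

\bibitem[PRV14]{PRV14} L. Paladino, G. Ranieri and E. Viada, \emph{On the minimal set for counterexamples to the local-global principle}, J. Algebra \textbf{415} (2014).

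\bibitem[Ra]{Ra} G. Ranieri, \emph{Counterexamples to the local-global divisibility over elliptic curves}, Ann. Mat. Pura Appl. \textbf{197} (2018); arXiv:1705.01880.

\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[Si]{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics \textbf{106}, Springer.

\end{thebibliography}

\end{document}
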